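\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\g}{\mathfrak{sl}_2}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title{Detecting punctured JSJ tori on norm curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang showed, under three hypotheses, that genus one Seifert surfaces capping off to the JSJ tori of the $0$-surgery on a hyperbolic knot are detected by an ideal point of a norm curve, over which the canonical Azumaya algebra extends tautologically. We remove the three hypotheses: the figure-eight knot is the only exception. We then treat JSJ tori with any number of punctures in any one-cusped hyperbolic 3-manifold, with no restriction on the JSJ graph or on the pieces. If the core of the filling satisfies a homotopical tautness condition, the punctured tori are detected on a norm curve of $PSL_2(\C)$-characters, and the limiting character on every piece is a hyperbolic holonomy. Without tautness this can fail. The method also applies to thrice-punctured spheres that cap off to Euclidean turnovers.
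\end{abstract}

\section{Introduction}

Let $M$ be a one-cusped hyperbolic 3-manifold. Culler and Shalen \cite{CS} attach essential surfaces in $M$ to the ideal points of curves in the character variety $X(M)$, and it is hard in general to tell which surfaces arise. Chinburg, Reid and Stover \cite{CRS} attach to a curve $C$ of irreducible characters a quaternion algebra $A_{k(C)}$ over its function field, and study the points over which it extends to an Azumaya algebra.

Wang \cite{W1} connected the two constructions by producing \emph{tautological} extensions, those spanned by elements of $\pi_1(M)$, at ideal points that detect genus one Seifert surfaces. The main theorem of \cite{W1} assumes that every component of $X(M)$ containing an irreducible character is a norm curve, that no JSJ piece of $M(0)$ fibers over the annulus, and that no JSJ torus has hyperbolic pieces on both sides. We show that it is enough to exclude one knot. The terms are defined in Section \ref{sec:background}.

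\begin{theorem}\label{thm:once}
Let $M$ be the exterior of a hyperbolic knot $K\subset S^3$, and let $T_1,\dots,T_n$ be disjoint genus one Seifert surfaces that cap off to the JSJ tori of $M(0)$. If $K$ is not the figure-eight knot, then $\bigcup T_i$ is detected by an ideal point $x$ of a norm curve $C\subset X(M)$, and $A_{k(C)}$ tautologically extends over $x$. If $K$ is the figure-eight knot, no norm curve detects $\bigcup T_i$.

The first assertion holds for any knot in an integral homology sphere, provided that $M(0)$ is irreducible and is not a torus bundle.
\end{theorem}

Question 5.1 of \cite{W1} asks what happens for other slopes and for tori with more punctures. Let $K^*$ be the core of the filling $M(\beta)$. Since $M$ is hyperbolic, $K^*$ cannot be isotoped off an incompressible torus, and we may isotope it to meet the JSJ tori minimally. Our hypothesis, \emph{tautness}, holds whenever homotopy can do no better than isotopy in these two respects (Definition \ref{def:taut}).

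\begin{theorem}\label{thm:general}
Let $M$ be a one-cusped hyperbolic 3-manifold such that $M(\beta)$ is irreducible and not geometric. Let $\widehat S$ be the geometric decomposition of $M(\beta)$, and suppose that $K^*$ is taut. Then $S=\widehat S\cap M$ is detected by an ideal point $x$ of a norm curve in the $PSL_2(\C)$-character variety of $M$, with the following limiting characters.
\begin{enumerate}
\item On a hyperbolic piece, the character of the holonomy.
\item On a Seifert piece, the character of the holonomy of the base orbifold, for the unique complete finite-area metric that minimizes the total length of the geodesics representing the arcs of $K^*$. Lengths are measured between horocycles of length one.
\end{enumerate}
If $H^2(M;\Z/2)=0$, then $x$ can be taken on a norm curve $C\subset X(M)$, and $A_{k(C)}$ tautologically extends over $x$.
\end{theorem}

Tautness cannot be omitted: Proposition \ref{prop:sharp} gives a twice-punctured JSJ torus between two hyperbolic pieces whose holonomies are not the limiting characters of any ideal point. On the other hand, tautness is automatic when $S$ cuts $M$ into genus two handlebodies. This gives the following.

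\begin{corollary}\label{cor:EM}
Let $M$ be the exterior of a hyperbolic knot in $S^3$ with a non-integral toroidal slope $\beta$. The twice-punctured JSJ torus of slope $\beta$ is detected by an ideal point $x$ of a norm curve $C\subset X(M)$, and $A_{k(C)}$ tautologically extends over $x$.
\end{corollary}

Our last theorem addresses Conjecture 5.3 of \cite{W1}, and needs no assumption on the components of $X(M)$.

\begin{theorem}\label{thm:turnover}
Let $M$ be a one-cusped hyperbolic 3-manifold, and let $S\neq\emptyset$ be a union of disjoint essential thrice-punctured spheres of slope $\beta$. Suppose that the corresponding $(3,3,3)$ turnovers cut the orbifold filling $M(3\beta)$ into finite-volume hyperbolic orbifolds. Then $S$ is detected by an ideal point of a norm curve of $PSL_2(\C)$-characters, and the limiting characters are those of the holonomies. The last sentence of Theorem \ref{thm:general} holds here too.
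\end{theorem}

The closest earlier results are Wang's. In \cite{W2}, the theorem of \cite{W1} is restated for non-fibered knots under the hypothesis $\dim X(M(0))=0$. That paper also treats separating twice-punctured tori in knot exteriors in $S^3$ when $\dim X(M(\beta))=0$, the JSJ graph is a line, and the pieces come from a list of four types. In particular it obtains the detection in Corollary \ref{cor:EM} when $\dim X(M(\beta))=0$. Tautness is not assumed there, so that theorem is not formally contained in Theorem \ref{thm:general}. In \cite{W3}, the ideal point is constructed by an infinitesimal argument for a single Seifert surface with handlebody complement, when the JSJ piece is Seifert fibered or is hyperbolic with a real place. The matrix that glues the two sides of the surface degenerates there, as it does below.

The idea that holonomies of geometric pieces should be limiting characters, and the use of orientations to see that they do not glue, come from the work of Paoluzzi and Porti on Conway spheres \cite{PP}. Our dimension count adapts Thurston's drilling argument \cite[Theorem 5.6]{Th}. The length-minimizing metric in Theorem \ref{thm:general} parallels Porti's regeneration of cone manifolds from a Kerckhoff minimizer \cite{Po}.

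\subsection{Outline of the paper}

Section \ref{sec:background} fixes definitions and sketches the argument. Section \ref{sec:lemmas} constructs a space of degenerate gluings and gives two criteria for it to produce an ideal point. Section \ref{sec:proof} proves the three theorems. Section \ref{sec:consequences} proves Corollary \ref{cor:EM}, gives the counterexample without tautness, and lists what remains open.

\section{Background}\label{sec:background}

\subsection{Character varieties and Culler--Shalen theory}

Write $X(M)$ and $\overline X(M)$ for the $SL_2(\C)$- and $PSL_2(\C)$-character varieties. If $H^2(M;\Z/2)=0$, as for knot exteriors in integral homology spheres, every projective representation lifts, and $\overline X(M)$ is the quotient of $X(M)$ by the finite group $H^1(M;\Z/2)$. A \emph{norm curve} is a one-dimensional irreducible component on which $\tr^2\gamma$ is nonconstant for every nontrivial $\gamma\in\pi_1(\partial M)$.

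An ideal point $x$ of a curve gives a representation of $\pi_1(M)$ over a field $\C((s))$, and hence an action on the Bruhat--Tits tree with no global fixed point \cite{CS,BZ}. An essential surface $S$ is \emph{detected} by $x$ if there is an equivariant map from the universal cover of $M$ to the tree for which the preimage of the midpoints of edges projects to parallel copies of the components of $S$, each component occurring. A one-sided component is always understood to be replaced by the frontier of its regular neighborhood. On each component of $M\setminus S$ the traces are finite at $x$, and their values form the \emph{limiting character}.

\subsection{Azumaya algebras}

Let $C\subset X(M)$ be a curve containing an irreducible character, defined over a field $k\subset\C$, with tautological representation $P_C$. The algebra $A_{k(C)}$ is the $k(C)$-span of $P_C(\pi_1M)$. Following \cite{W1}, it \emph{tautologically extends} over a point $x$ of the smooth projective model of $C$ if, for some $g,h\in\pi_1(M)$, the $\mathcal O_x$-span of $1,P_C(g),P_C(h),P_C(gh)$ is an Azumaya algebra over $\mathcal O_x$.

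\subsection{Toroidal Dehn fillings and JSJ decompositions}\label{sec:JSJ}

Suppose that $W=M(\beta)$ is irreducible and not geometric. Its \emph{geometric decomposition} $\widehat S$ consists of the JSJ tori, except that a torus bounding a twisted $I$-bundle over the Klein bottle is replaced by that Klein bottle. Cutting $W$ along $\widehat S$ gives a manifold $N$ with incompressible toral boundary, and $W=N/\iota$ for a free orientation-reversing involution $\iota$ of $\partial N$. Each component of $N$, called a \emph{piece}, is hyperbolic or is Seifert fibered over a hyperbolic 2-orbifold. The involution never takes a fiber slope to a fiber slope. See \cite[Sections 1.6 and 1.9]{AFW}. As in \cite{W1}, the fiber of a torus bundle is counted as its JSJ torus.

If $M$ is hyperbolic, $K^*$ meets every component of $\widehat S$, so $K^*\cap N$ is a union of arcs.

\begin{definition}\label{def:taut}
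The core $K^*$ is \emph{taut} if:
\begin{itemize}
\item[(T1)] no arc of $K^*\cap N$ is homotopic into $\partial N$ relative to its endpoints;
\item[(T2)] no piece contains an incompressible, non-boundary-parallel torus off which all its arcs can be homotoped, with endpoints staying in $\partial N$.
\end{itemize}
\end{definition}

Both conditions hold if $K^*$ minimizes $|K^*\cap\widehat S|$ in its homotopy class and cannot be homotoped off an incompressible torus.

\subsection{Outline of the proof}

Gluing representations of the pieces of $M\setminus S$ requires intertwining matrices along $S$. We allow these matrices to have rank one.
\begin{enumerate}
\item The holonomies of the pieces give a point $z_0$ of the enlarged space $\cZ$.
\item Modulo changes of frame, $\cZ$ has dimension at least one at $z_0$.
\item Near $z_0$, the gluing is degenerate exactly when the eigenvalue of $\beta$ is $1$. The representation then factors through $N$ and is unipotent on $\partial N$.
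\item If such representations are rigid, a curve must leave the degenerate locus. If they have moduli, a curve leaves it at an isolated critical point of a length function.
\item This curve gives the norm curve and its ideal point.
\end{enumerate}
We work projectively and lift at the end, so signs of traces never have to be matched.

\section{Prerequisite lemmas}\label{sec:lemmas}

\subsection{Tautological extension}

The following is a form of the criterion in \cite{W1}.

\begin{lemma}\label{lem:azumaya}
Suppose that the traces of $g,h,gh$ are regular at $x$ and that $\tr[g,h]\ne2$ at $x$. Then $A_{k(C)}$ tautologically extends over $x$.
\end{lemma}

\begin{proof}
Omit $P_C$ from the notation. The identities $g^2=(\tr g)g-1$, $h^2=(\tr h)h-1$ and
\[
gh+hg=(\tr h)g+(\tr g)h+\tr gh-\tr g\tr h
\]
show that the $\mathcal O_x$-span of $1,g,h,gh$ is an algebra. The trace form on these four elements has determinant $-(\tr[g,h]-2)^2$, which is a unit. So the span is a quaternion order of unit discriminant, and is therefore Azumaya.
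\end{proof}

\subsection{Degenerate gluings}\label{sec:gluings}

Let $M$ be a compact connected oriented 3-manifold with torus boundary. Let $\widehat S\subset M(\beta)$ be a union of $n\ge1$ disjoint tori and Klein bottles, each meeting $K^*$, transversely and in $p$ points in all. Define $N$ and $\iota$ by cutting along $\widehat S$, as above. Let $H\subset N$ be $M$ cut along $S=\widehat S\cap M$, and put $F=H\cap\partial N$. Then $S=F/\iota$, and $\partial H$ is the union of $F$ and $p$ annuli $A_1,\dots,A_p$.

A representation of $N$ means one representation into $PSL_2(\C)$ for each component. If a boundary torus has nontrivial unipotent image, its representation is conjugate to $\gamma\mapsto\left(\begin{smallmatrix}1&\ell(\gamma)\\0&1\end{smallmatrix}\right)$. The cohomology class $\ell$ on that torus is well defined up to scale.

\begin{definition}
A representation $\rho_0$ of $N$ is \emph{admissible} if:
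\begin{itemize}
\item[(A1)] every boundary torus has nontrivial unipotent image;
\item[(A2)] on every boundary torus, $\ell$ and $\iota^*\ell$ are linearly independent;
\item[(A3)] for every arc of $K^*\cap N$, the two peripheral subgroups joined by the arc have different fixed points in $\C P^1$.
\end{itemize}
\end{definition}

Fix an admissible $\rho_0$. By (A3), the image of each piece contains two parabolics with different fixed points. It is therefore irreducible and has trivial centralizer.

Choose a curve $\mu\subset\partial M$ meeting each circle of $\partial S$ once. It is cut into arcs $\alpha_j\subset A_j$, running from $a_j$ to $b_j$, with $\iota b_j=a_{j+1}$ and indices modulo $p$. Let $B$ be the set of these $2p$ endpoints. From now on a representation is a representation of the fundamental groupoid with base points $B$, that is, a flat bundle framed over $B$. Paths are composed from right to left.

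Let $\cZ$ be the scheme of triples $(\rho,\sigma,t)$. Here $\rho$ is a $PSL_2(\C)$-representation of $H$, $\sigma$ is a lift of $\rho|_F$ to $SL_2(\C)$, and $t=(t_b)_{b\in B}$ is a family of nonzero $2\times2$ matrices satisfying
\begin{equation}\label{eq:glue}
t_{\iota b}=-\adj t_b,\qquad \sigma(\iota\gamma)\,t_b=t_{b'}\,\sigma(\gamma)
\end{equation}
for all $b\in B$ and all paths $\gamma$ in $F$ from $b$ to $b'$. The symbol $\adj$ denotes the adjugate. Note that $\det t_b$ depends only on the component of $S$. If every $t_b$ is invertible, the $t_b$ glue $\rho$ to a projective representation of $\pi_1(M)$.

The group $\mathcal G=SL_2(\C)^B\times(\C^*)^n$ acts on $\cZ$, by changing frames and by scaling $t$ over each component of $S$. Put
\[
\nu=\dim\mathcal G=6p+n,\qquad E=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\]
Choose frames in which $\rho_0$ is upper unipotent on all paths in $\partial N$, and let $\sigma_0$ be the unipotent lift. Taking every $t_b=E$ gives a point $z_0\in\cZ$. Its stabilizer in $\mathcal G$ is finite.

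We work near $z_0$. Let $g_j\in SL_2(\C)$ be a continuous lift of $\rho(\alpha_j)$. Let $\partial_b$ be the loop at $b$ around $\partial F$, with the boundary orientation, and put $\lambda_b=\sigma(\partial_b)$. The annulus $A_j$ gives $g_j\lambda_{a_j}=\lambda_{b_j}^{-1}g_j$. Since $\iota$ reverses orientation, \eqref{eq:glue} gives $t_{b_j}\lambda_{b_j}^{-1}=\lambda_{a_{j+1}}t_{b_j}$. Hence
\begin{equation}\label{eq:transport}
(t_{b_j}g_j)\,\lambda_{a_j}=\lambda_{a_{j+1}}\,(t_{b_j}g_j).
\end{equation}
So $\lambda_{a_j}$ commutes with the cyclic product of $p$ factors
\[
m_j=(t_{b_{j-1}}g_{j-1})\cdots(t_{b_{j+1}}g_{j+1})(t_{b_j}g_j),
\]
which represents $\mu$ when the gluing is invertible.

At $z_0$ the matrix $m_j$ has rank one, and its trace is the product $\prod_i(g_i)_{21}$ of the lower left entries. This is nonzero by (A3). So near $z_0$ the matrix $m_j$ has distinct eigenvalues. Call the eigenline of the larger one \emph{dominant}. The matrix $t_{b_j}g_j$ maps the dominant line of $m_j$ isomorphically to that of $m_{j+1}$. By \eqref{eq:transport}, the eigenvalue $L$ of $\lambda_{a_j}$ on the dominant line is independent of $j$. It is a holomorphic function near $z_0$, with $L(z_0)=1$.

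\subsection{A dimension count}

Say that a germ has \emph{expected dimension} $d$ if it is the zero scheme of $\dim\mathcal W-d$ holomorphic functions on a complex manifold $\mathcal W$. All its components then have dimension at least $d$.

\begin{lemma}\label{lem:count}
The germ of $\cZ$ at $z_0$ has expected dimension $\nu+1$.
\end{lemma}

\begin{proof}
We first obtain $\nu$. Put $\chi=\chi(H)=\frac12\chi(\partial H)=\chi(S)$. Relative to $B$, the manifold $H$ is homotopy equivalent to a 2-complex with vertex set $B$. So the representations $\rho$ have expected dimension $3(2p-\chi)$. Locally $\sigma$ is determined by $\rho$.

The matrices $t_{b_1},\dots,t_{b_p}$ add $4p$ coordinates and determine the other $t_b$. Impose $p-n$ equations to make $\det t_b$ constant over each component of $S$. The surface $S$ retracts to a graph with vertex set $B/\iota$ and $p-\chi$ edges. It suffices to impose the second equation of \eqref{eq:glue} on one lift of each edge, because the equation for $\iota\gamma$ follows from that for $\gamma$ by taking adjugates. The matrices $\sigma(\iota\gamma)t_b\sigma(\gamma)^{-1}$ and $t_{b'}$ are close to $E$ and have the same determinant. So they are equal once their entries other than the lower left one agree, and each edge costs three equations. The total is
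\[
3(2p-\chi)+4p-(p-n)-3(p-\chi)=\nu .
\]

To gain one more dimension, drill out of $H$ an arc with both ends on $A_1$, away from $\alpha_1$. This lowers $\chi(H)$ by one and does not change $F$. So the corresponding scheme $\cZ'$ has expected dimension $\nu+3$ at $z_0$. The annulus $A_1$ acquires a handle, and its relation becomes
\[
\alpha_1^{-1}\partial_{b_1}^{-1}\alpha_1=[c,d]\,\partial_{a_1},
\]
where $c$ is a meridian of the drilled arc and $d$ runs along it. We choose the arc so that $\rho_0(d)$ is a nontrivial unipotent.

Let $P$ and $D$ be continuous lifts of $\rho(c)$ and $\rho(d)$, with $P$ near $I$. Then $\cZ$ is the subscheme $P=I$ of $\cZ'$. On $\cZ'$ the derivation of \eqref{eq:transport} gives $\lambda_{a_1}m_1=m_1[P,D]\lambda_{a_1}$, and therefore
\[
f:=\tr(m_1[P,D])-\tr m_1=0 .
\]
As a function of independent matrices $m_1,P,D$, the expression $f$ vanishes when $P=I$. Its derivative in $P$ there is
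\[
X\longmapsto\tr\big((m_1-D^{-1}m_1D)X\big),\qquad X\in\g .
\]
At $z_0$ this is nonzero, because $m_1$ has distinct eigenvalues and so does not commute with the unipotent $D$. Thus, in local coordinates $P_1,P_2,P_3$ centered at $P=I$, we have $f=\sum f_iP_i$ with, say, $f_3$ a unit. The two equations $P_1=P_2=0$ therefore cut $\cZ$ out of $\cZ'$.
\end{proof}

\subsection{The degenerate locus}

Let $\cU$ be the germ at $\rho_0$ of the representations of $N$ that are unipotent on every boundary torus.

\begin{lemma}\label{lem:boundary}
For points of $\cZ$ near $z_0$, the following are equivalent:
\begin{enumerate}
\item $\det t_b=0$ for some $b$;
\item $L=1$;
\item $\rho$ factors through $N$, every peripheral element of $N$ has $\tr^2=4$, and $\det t_b=0$ for all $b$.
\end{enumerate}
When they hold, $\rho$ determines $t$ up to the action of $(\C^*)^n$. This last statement and the implication $(2)\Rightarrow(3)$ also hold for points with values in $\C[\epsilon]/(\epsilon^2)$.
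\end{lemma}

\begin{proof}
$(1)\Rightarrow(2)$. Let $F_0$ be the component of $F$ containing the given point. By \eqref{eq:glue}, the lines $\ker t_b$, for $b\in B\cap F_0$, form a one-dimensional subrepresentation of $\sigma|_{F_0}$. We claim that every $\lambda_b$ acts on it by $L$.

If $b=a_j$, then $\ker t_b=\operatorname{im}t_{b_{j-1}}=\operatorname{im}m_j$ is the dominant line, and the claim holds by definition. If $b=b_j$, then $g_j^{-1}\ker t_b=\ker m_j$ is the other eigenline of $m_j$. There $\lambda_{a_j}$ acts by $L^{-1}$, so $\lambda_{b_j}=g_j\lambda_{a_j}^{-1}g_j^{-1}$ acts on $\ker t_b$ by $L$.

The boundary circles of $F_0$ sum to zero in homology. If there are $q$ of them, then $L^q=1$. As $L$ is close to $1$, we get $L=1$.

$(2)\Rightarrow(3)$. Each $\lambda_{a_j}$ commutes with a matrix having distinct eigenvalues, and has eigenvalue $1$. So it equals $I$. Thus $\rho$ factors through $N$ and $\sigma$ factors through $\partial N$.

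Let $\gamma_1,\gamma_2$ generate $\pi_1(\partial N,b)$. The matrices $\sigma(\gamma_i)$ commute and one of them is not scalar, so their traceless parts are proportional. The same is true at $\iota b$. Write
\[
\sigma(\gamma_i)-\sigma(\gamma_i)^{-1}=2\ell_iX,\qquad \sigma(\iota\gamma_i)-\sigma(\iota\gamma_i)^{-1}=2\ell_i'X',
\]
with $X,X'$ traceless and near $E$, $\ell_i$ near $\ell(\gamma_i)$, and $\ell_i'$ near $\ell(\iota\gamma_i)$. By \eqref{eq:glue}, $\ell_i'X't_b=\ell_it_bX$ for $i=1,2$. By (A2), $\ell_1\ell_2'-\ell_2\ell_1'$ is a unit. Hence
\begin{equation}\label{eq:kill}
t_bX=0=X't_b .
\end{equation}
Each of $t_b,X,X'$ has a unit entry, so all three have determinant zero. This gives (3). In frames where $X=X'=E$, the solutions of \eqref{eq:kill} are the multiples of $E$. One $t_b$ determines the others over the same component of $S$, so $t$ is determined up to $(\C^*)^n$. This argument uses only division by units, and is valid over $\C[\epsilon]/(\epsilon^2)$.

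The implication $(3)\Rightarrow(1)$ is trivial.
\end{proof}

Let $\cZ_\infty$ be the locus described in the lemma. Every point of $\cU$ occurs in it, by taking upper unipotent frames and $t_b=E$. So $\cZ_\infty$ is locally a $(\C^*)^n$-bundle over $\cU$.

Say that $\rho_0$ is \emph{rigid} if every point of $\cU$ is conjugate to it. Say that $\rho_0$ \emph{regenerates} if $\cZ$ has an irreducible component through $z_0$, of dimension $\nu+1$, on which $L$ is nonconstant.

\begin{corollary}\label{cor:rigid}
A rigid admissible representation regenerates.
\end{corollary}

\begin{proof}
Near $z_0$ the locus $L=1$ is the orbit $\mathcal Gz_0$, of dimension $\nu$. By Lemma \ref{lem:count}, a component through $z_0$ has dimension at least $\nu+1$. So $L$ is nonconstant on it. Since one equation cuts it down to dimension at most $\nu$, its dimension is exactly $\nu+1$.
\end{proof}

\subsection{The limiting character}

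\begin{prop}\label{prop:ideal}
Suppose that $S$ is essential and that $\rho_0$ regenerates. Then $S$ is detected by an ideal point $x$ of a norm curve in $\overline X(M)$, and the limiting character is that of $\rho_0$. If $H^2(M;\Z/2)=0$, then $x$ can be taken on a norm curve $C\subset X(M)$, and $A_{k(C)}$ tautologically extends over $x$.
\end{prop}

\begin{proof}
Let $\cZ_1$ be the given component. By Lemma \ref{lem:boundary}, at a general point $z\in\cZ_1$ every $t_b$ is invertible. The glued representation is irreducible, since $\rho_0$ is. Gluing defines a map from a neighborhood of $z$ in $\cZ$ to $\overline X(M)$, whose fibers are locally the $\mathcal G$-orbits. This map is open. Indeed, cutting a nearby representation of $\pi_1(M)$ gives $\rho$ and the projective classes of the $t_b$. We lift these continuously, keeping the determinants fixed. Then \eqref{eq:glue} holds up to sign, and hence holds by continuity. So the image of $\cZ_1$ is dense in a one-dimensional irreducible component of $\overline X(M)$.

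Choose an algebraic curve in $\cZ_1$ through $z_0$ on which $L$ is nonconstant. Parametrize a branch at $z_0$ by $s$, to get a point of $\cZ$ over $\C[[s]]$. By Lemma \ref{lem:boundary}, every order of vanishing $w_b=\operatorname{ord}_s\det t_b$ is finite and positive. Replacing $s$ by $s^2$, we may assume that the $w_b$ are even. Gluing gives a representation into $PSL_2(\C((s)))$.

The function $\tr^2\mu=(\tr m_1)^2/\det m_1$ has a pole at $s=0$, so the branch defines an ideal point $x$. The eigenvalue $L$ of $\beta$ is a nonconstant unit. Hence $\tr^2(\mu^a\beta^c)$ has a pole if $a\neq0$, and is nonconstant if $a=0$ and $c\ne0$. So the component is a norm curve. Setting $s=0$ shows that the limiting character on $H$ is that of $\rho_0$.

Consider the flat bundle over $M$ whose fiber is the Bruhat--Tits tree. Over $H$ the holonomy lies in $PSL_2(\C[[s]])$, so the standard vertex defines a flat section. Since $t_b$ is nonzero modulo $s$, it moves the standard vertex a distance $w_b$. Thicken $S$ to an $I$-bundle, and extend the section over each $I$-fiber by the geodesic between its two end values. This gives an equivariant map to the tree. The preimage of the midpoints consists of $w_b$ copies of each two-sided component of $S$, and $w_b/2$ copies of the frontier of each one-sided component. So $x$ detects $S$.

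If $H^2(M;\Z/2)=0$, take a component $C\subset X(M)$ and an ideal point lying over those just found. It is a norm curve, and the action on the tree is the same up to subdivision. Choose $g,h$ in the group of one component of $H$ such that $\rho_0(g)$ and $\rho_0(h)$ are parabolics with different fixed points. Their commutator has trace different from $2$, so Lemma \ref{lem:azumaya} applies.
\end{proof}

\subsection{Geometric representations}

For the rest of this section, $\widehat S$ is the geometric decomposition of $M(\beta)$. Call $\rho_0$ \emph{geometric} if it has the following form. On a hyperbolic piece it is the holonomy compatible with the orientation. On a Seifert piece it kills the fiber and is the holonomy, in $PGL_2(\mathbb R)\subset PSL_2(\C)$, of a complete finite-area metric on the base orbifold.

\begin{lemma}\label{lem:admissible}
A geometric representation satisfies (A1) and (A2). If (T1) holds, it also satisfies (A3), and $S$ is essential.
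\end{lemma}

\begin{proof}
Condition (A1) is clear. On a cusp of a hyperbolic piece, $\ell$ is a real-linear isomorphism $H_1(T^2;\mathbb R)\to\C$. Whether it preserves the boundary orientation is the same at all cusps, and is not affected by scaling $\ell$. On a Seifert piece, the kernel of $\ell$ is spanned by the fiber.

If both sides of a torus are hyperbolic, then $\ell$ and $\iota^*\ell$ induce opposite orientations. If exactly one side is hyperbolic, then exactly one of them is injective. If both sides are Seifert fibered, then they have different kernels. In each case they are not proportional, which is (A2).

Distinct boundary components of the universal cover of a piece correspond to distinct parabolic fixed points. So (T1) implies (A3). A compressing disk for $F$ in $H$, together with a disk in $\partial N$, would bound a ball containing an arc of $K^*$, contrary to (T1). No component of $F$ is a disk or an annulus, so $S$ is essential.
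\end{proof}

Assume (T1), and let $\rho_0$ be geometric. On each of the $r$ boundary tori of $N$ choose a class $\gamma$ with $\ell(\gamma)\ne0$. On a Seifert piece, choose it to project to a generator of the cusp group of the base. Write $\gamma_b$ for the corresponding loop at $b\in B$.

\begin{lemma}\label{lem:smooth}
The representation scheme of $N$ is smooth at $\rho_0$, and the $r$ functions $\tr^2\gamma$ have independent differentials. Thus $\cU$ is smooth of codimension $r$. The restriction to each boundary torus is constant on $\cU$ up to conjugacy.
\end{lemma}

\begin{proof}
On a hyperbolic piece, the functions $\tr^2\gamma$ are local coordinates modulo conjugation, and their differentials form a basis of the dual of $H^1(\,\cdot\,;\g)$. This is Thurston's theorem; see \cite[Appendix B]{BP} and \cite{MFP}. In particular the holonomy is rigid.

On a Seifert piece with base $\mathcal Q$, the fiber centralizes a subgroup of index at most two. The image of this subgroup has trivial centralizer and fixes no vector of $\g$. So every deformation, including every infinitesimal one, kills the fiber. The group $\pi_1^{\mathrm{orb}}(\mathcal Q)$ is a free product of cyclic groups, so its representation scheme is smooth. By duality $H^2(\mathcal Q,\partial\mathcal Q;\g)=0$, so $H^1(\mathcal Q;\g)\to H^1(\partial\mathcal Q;\g)$ is onto. Each boundary circle contributes one dimension to the target, detected by the derivative of the trace. Finally, on $\cU$ each boundary torus kills the fiber and sends $\gamma$ to a nontrivial unipotent. This determines its representation up to conjugacy.
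\end{proof}

Define a conjugation-invariant function on $\cU$ by
\[
\Lambda=\prod_{j=1}^p\Big(\tr\big(\sigma(\gamma_{b_j})\,g_j\,\sigma(\gamma_{a_j})\,g_j^{-1}\big)-2\Big).
\]
In upper unipotent frames its $j$th factor is $-\ell(\gamma_{a_j})\,\ell(\gamma_{b_j})\,(g_j)_{21}^2$, so $\Lambda\ne0$.

\begin{lemma}\label{lem:firstorder}
Let $z=(\rho,\sigma,t)\in\cZ_\infty$ be near $z_0$. The Zariski tangent space $T_z\cZ$ contains a vector with $dL\ne0$ if and only if $\rho$ is a critical point of $\Lambda$ on $\cU$.
\end{lemma}

\begin{proof}
Use $\mathcal G$ to make $\sigma$ upper unipotent and $t_b=E$. Let $e_1$ be the first basis vector. The eigenlines of $m_j$ are spanned by $e_1$ and $g_j^{-1}e_1$. Let $h_j\in\g$ act on them by $1$ and $-1$ respectively. Write first-order deformations of $\rho$ as $\rho(\gamma)(1+\epsilon u(\gamma))$, where $u$ is a cocycle on $H$. A tangent vector with $dL=1$ satisfies
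\begin{equation}\label{eq:source}
u(\partial_{a_j})=h_j\qquad(j=1,\dots,p).
\end{equation}

\emph{Step 1: a cocycle satisfying \eqref{eq:source} exists if and only if $\rho$ is critical.} We obtain $N$ from $H$ by attaching 2-handles along the $\partial_{a_j}$, with cocores parallel to the $\alpha_j$. In the exact sequence
\[
H^1(H;\g)\longrightarrow H^2(N,H;\g)=\g^{\,p}\longrightarrow H^2(N;\g),
\]
the first map is evaluation on the $\partial_{a_j}$. Poincar\'e--Lefschetz duality identifies the image of $(h_j)$ in $H^2(N;\g)$ with the functional
\[
v\longmapsto\pm\sum_j\tr\big(h_j\,v(\alpha_j)\big)
\]
on $H^1(N,\partial N;\g)$. There is a single overall sign, because each $\partial_{a_j}$ links the arc oriented by $\alpha_j$ in the same sense.

Represent $v$ by a cocycle vanishing on paths in $\partial N$. In the basis $e_1,g_j^{-1}e_1$, the upper left entry of $v(\alpha_j)$ is $\frac12\tr(h_jv(\alpha_j))$. This entry is also the logarithmic derivative of $(g_j)_{21}=\det(e_1,g_je_1)$ in the direction $v$. So the functional is $\pm\,d\log\Lambda$. By Lemma \ref{lem:smooth}, such cocycles $v$ and the coboundaries together span $T_\rho\cU$. This proves Step 1, and with it the ``only if'' direction.

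\emph{Step 2: if such a cocycle exists, one can be found that extends to a tangent vector.} Let $u$ satisfy $u(\partial_{a_j})=c\,h_j$ for all $j$, for some $c\in\C$. We look for matrices $t_b=E+\epsilon\dot t_b$ satisfying \eqref{eq:glue}.

Let $\mathcal M$ be the local system of $2\times2$ matrices on $\partial N$ with transport $y\mapsto\sigma(\iota\gamma)y\sigma(\gamma)^{-1}$. The map $-\adj$ lifts $\iota$ to $\mathcal M$, so $\mathcal M$ descends to $\widehat S$. The linearization of \eqref{eq:glue} says that the $\mathcal M$-valued cocycle
\[
\phi(\gamma)=u(\iota\gamma)E-Eu(\gamma)
\]
on $S$ is the coboundary of $\dot t$. Every $u(\partial_b)$ is upper triangular with diagonal $(c,-c)$. For $b=b_j$ this follows from $u(\partial_{b_j})=-c\,g_jh_jg_j^{-1}$. Hence $\phi(\partial_b)=-cE+cE=0$, and $\phi$ defines a class $o(u)\in H^1(\widehat S;\mathcal M)$. This class is linear in $u$, and $\dot t$ exists exactly when $o(u)=0$.

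The determinant form makes $\mathcal M$ self-dual. By \eqref{eq:kill}, its flat sections over a torus of $\partial N$ are the multiples of $E$, and $-\adj E=E$. So the Betti numbers $(h^0,h^2)$ of $\mathcal M$ are $(1,1)$ on a torus of $\widehat S$ and $(1,0)$ on a Klein bottle. The Euler characteristic is zero, so $h^1$ is $2$ and $1$ respectively. Thus $\dim H^1(\widehat S;\mathcal M)=r$.

The cocycles with $c=0$ are the cocycles on $N$. Those that also have $o(u)=0$ give tangent vectors with $dL=0$, and so are tangent to $\cU$ by Lemma \ref{lem:boundary}. By Lemma \ref{lem:smooth}, they have codimension at least $r$ among the cocycles on $N$. Therefore $o$ maps the cocycles on $N$ onto $H^1(\widehat S;\mathcal M)$. Adding a suitable one to a solution of \eqref{eq:source} makes the obstruction vanish, and gives a tangent vector with $dL=1$.
\end{proof}

\begin{prop}\label{prop:critical}
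If $\rho_0$ is a critical point of $\Lambda$ on $\cU$ and is isolated modulo conjugation among the critical points, then $\rho_0$ regenerates.
\end{prop}

\begin{proof}
By Lemma \ref{lem:smooth}, $\cZ_\infty$ is a manifold near $z_0$, say of dimension $\nu+e$. By Lemma \ref{lem:boundary}, its tangent space is the kernel of $dL$ on $T_{z_0}\cZ$. So Lemma \ref{lem:firstorder} gives $\dim T_{z_0}\cZ=\nu+e+1$.

Among the equations of Lemma \ref{lem:count}, choose a maximal set with independent differentials at $z_0$. They define a manifold $\mathcal K\supset\cZ$ of dimension $\nu+e+1$, and exactly $e$ equations remain. Extend $L$ to $\mathcal K$. The locus $L=1$ is a smooth hypersurface containing $\cZ_\infty$, so it equals $\cZ_\infty$. The remaining equations vanish on it, and hence have the form $(L-1)G_1,\dots,(L-1)G_e$.

At $z\in\cZ_\infty$, the space $T_z\cZ$ contains a vector with $dL\ne0$ exactly when all $G_i(z)=0$. By Lemma \ref{lem:firstorder} and the hypothesis, the set $V=\{G_1=\dots=G_e=0\}$ therefore meets $\cZ_\infty$ in the orbit $\mathcal Gz_0$, of dimension $\nu$. Every component of $V$ through $z_0$ has dimension at least $\nu+1$. So it has dimension exactly $\nu+1$, and $L$ is nonconstant on it. Since $V$ and $\cZ$ agree where $L\neq1$, it is a branch of $\cZ$.
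\end{proof}

\subsection{Lengths of arcs in Seifert pieces}

Consider a Seifert piece with base $\mathcal Q$, and give $\mathcal Q$ a complete finite-area metric. By (T1), each arc $\alpha_j$ in the piece projects to the homotopy class of a geodesic between cusps. Let $\delta_j$ be the length of this geodesic between the horocycles of length one at its two ends. The $j$th factor of $\Lambda$ has modulus $e^{\delta_j}$. To see this, conjugate the two parabolics to $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\y&1\end{smallmatrix}\right)$. Their product has trace $2+y$, and the horocycles are at distance $\log|y|$.

\begin{lemma}\label{lem:length}
If $K^*$ is taut, then $\sum\delta_j$ has a unique minimum on the Teichm\"uller space of $\mathcal Q$, and its Hessian there is positive definite.
\end{lemma}

\begin{proof}
Take a finite regular cover $\Sigma\to\mathcal Q$ by an orientable surface. On the Teichm\"uller space of $\Sigma$, let $f$ be the sum of the lengths of all lifts of the arcs, measured between horocycles of length one in $\Sigma$. This function is invariant under the deck group. The fixed locus of the deck group is the Teichm\"uller space of $\mathcal Q$, and there $f$ is a positive multiple of $\sum\delta_j$ plus a constant. A unique minimum of $f$ must be fixed. So it suffices to prove the lemma for $f$.

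\emph{Properness.} This follows Kerckhoff's argument \cite{Ke}. The horocycles of length one bound disjoint embedded cusp neighborhoods, which no simple closed geodesic enters. In particular $f>0$. Let $\Gamma$ be the union of these horocycles and the truncated geodesic arcs. Its length $|\Gamma|$ is at most $f$ plus the number of cusps.

We claim that the regions of $\Sigma\setminus\Gamma$ outside the cusp neighborhoods are disks. This is equivalent to saying that every simple closed geodesic crosses one of the arcs, so it does not depend on the metric. Take a metric invariant under the deck group. Every component of $\Gamma$ contains a horocycle, so a region that is not a disk has an essential boundary curve. Using an invariant regular neighborhood of $\Gamma$, we see that this curve descends to a two-sided simple closed curve in $\mathcal Q$ of infinite order, disjoint from the geodesics. It is not peripheral, because a geodesic runs into every cusp. The vertical torus over it violates (T2). This proves the claim.

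Now let $\gamma$ be a simple closed geodesic, and let $i(\gamma)$ be its intersection number with the arcs. The arcs cut it into at most $i(\gamma)$ segments. Each segment can be homotoped into the boundary of a disk region. So $\gamma$ has length at most $2|\Gamma|\,i(\gamma)$. On a sublevel set of $f$, every simple closed curve therefore has bounded length, and so the sublevel set is compact.

\emph{Convexity.} Fix an ideal triangulation of $\Sigma$, and use the logarithms of the lambda lengths of its edges as coordinates on the decorated Teichm\"uller space \cite{Pe}. Changing the horocycles translates these coordinates along a linear subspace, and the quotient vector space is Teichm\"uller space.

Call a function \emph{positive} if it is a Laurent polynomial in the edge lambda lengths with positive coefficients. The length of a horocycle is positive. So is the lambda length of any arc: in the universal cover, apply the Ptolemy relation successively in the triangles that the arc crosses, dividing each time only by an edge of the triangulation. If an arc has lambda length $l$ and ends on horocycles of lengths $h_+$ and $h_-$, then its length between horocycles of length one is $\log(l^2h_+h_-)$, up to a constant.

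So $e^f$ is a sum of exponentials of affine functions. The second derivative of $f$ along a line is then a weighted variance of the slopes of these functions. It is nonnegative, and it vanishes at a point only if $f$ is affine on the whole line. A positive proper function is not affine on any line. Hence the Hessian is positive definite everywhere, and $f$ has a unique minimum.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:once}]
Suppose first that $K$ lies in an integral homology sphere and that $M(0)$ is irreducible and not a torus bundle. Then no JSJ piece is $T^2\times I$. For $K\subset S^3$, Gabai showed that $M(0)$ is irreducible, and that it is a torus bundle only if $K$ is fibered of genus one \cite[Corollaries 8.3 and 8.19]{Ga}. So this case includes every hyperbolic knot in the theorem other than the figure-eight knot.

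Each capped torus $\widehat T_i$ meets $K^*$ once and is therefore nonseparating. Since $H_1(M(0))=\Z$, the JSJ graph is a cycle. Each piece has two boundary tori, joined by a single arc of $K^*$. In particular (T1) holds.

The base of a Seifert piece is planar. Otherwise it would contain a nonseparating closed curve, and some loop in the piece would meet the vertical surface over that curve exactly once. This loop would be nonzero in $H_1(M(0);\Z/2)$. That is impossible, since the loop is disjoint from $\widehat T_1$, which is dual to the generator. So the base is an annulus with at least one cone point.

Define $\rho_0$ as follows. On a hyperbolic piece, take the holonomy. On a Seifert piece, kill the fiber and all but one of the cone point generators. The quotient is the group $\Z*\Z/q$ of an annulus with one cone point. Take the holonomy of the complete finite-area metric on this orbifold.

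Condition (A1) is clear. On a Seifert piece the kernel of $\ell$ is still spanned by the fiber, so the proof of (A2) in Lemma \ref{lem:admissible} applies. Each arc joins two different cusps of a discrete group, so (A3) holds.

The representation $\rho_0$ is rigid on hyperbolic pieces, as recalled in Lemma \ref{lem:smooth}. On a Seifert piece, a nearby representation kills the fiber, as in that lemma. It also kills the discarded cone point generators, since they have bounded finite order and images near the identity. So it factors through $\Z*\Z/q$. This group is generated by two peripheral elements whose product is the remaining cone point generator. On $\cU$ the traces of these three elements are constant, and they determine the irreducible character. So $\rho_0$ is rigid.

Corollary \ref{cor:rigid} and Proposition \ref{prop:ideal} now give the result, since $H^2(M;\Z/2)=0$.

For the figure-eight knot, the Seifert surface $T$ is the fiber. Suppose that an ideal point of some curve detects it. The normal subgroup $\pi_1(T)$ fixes a nonempty subtree. This subtree is invariant under $\pi_1(M)$, and so contains the axis of a hyperbolic element. Then $\pi_1(T)$ fixes two ends of the tree and has abelian image. The longitude is a commutator in $\pi_1(T)$, so its trace is constant on the curve. The curve is therefore not a norm curve.
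\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $\rho_0$ be the geometric representation given on each Seifert piece by the minimizing metric of Lemma \ref{lem:length}. By Lemma \ref{lem:admissible}, $\rho_0$ is admissible and $S$ is essential.

The space $\cU$ is a product over the pieces, and $\log\Lambda$ is the corresponding sum. A hyperbolic piece contributes one conjugacy class. The factor of a Seifert piece, modulo conjugation, is a complex manifold defined over $\mathbb R$. Its real points near $\rho_0$ form an open subset of the Teichm\"uller space of the base. On these points its summand of $\log\Lambda$ is $\sum\delta_j$ plus a constant.

By Lemma \ref{lem:length}, $\rho_0$ is a critical point of the holomorphic function $\log\Lambda$, with nondegenerate Hessian modulo conjugation. So it is an isolated critical point modulo conjugation. Propositions \ref{prop:critical} and \ref{prop:ideal} complete the proof.
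\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:turnover}]
Define $H$, $F$ and $\cZ$ as in Section \ref{sec:gluings}, with $\widehat S$ now a union of spheres. Let $\rho_0$ consist of the orbifold holonomies compatible with the orientation. On each component of $F$ the image is a Euclidean $(3,3,3)$ triangle group. So $\rho_0|_F$ has an upper triangular lift $\sigma_0$, whose upper left entry is a character $\theta$ with values in the cube roots of unity.

Every positively oriented loop $\partial_b$ rotates its horosphere through $2\pi/3$ in the positive sense. Hence $\theta(\partial_b)=\zeta$ for one primitive cube root of unity $\zeta$, independent of $b$. As $\iota$ reverses orientation, $\theta(\iota\gamma)=\theta(\gamma)^{-1}$ for loops $\gamma$. After rescaling the frames, this holds for all paths in $F$. So $t_b=E$ solves \eqref{eq:glue} and defines a point $z_0$.

Each arc of $K^*$ is a singular geodesic, whose lift has two distinct ends. Thus $(g_j)_{21}\ne0$. The function $L$ is defined as before, now with $L(z_0)=\zeta$. The proof of Lemma \ref{lem:count} applies without change.

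If some $\det t_b=0$, the first part of the proof of Lemma \ref{lem:boundary} gives $L^3=1$, and so $L=\zeta$. Conversely, suppose that $L=\zeta$. Then every $\lambda_b$ has order three, so $\rho$ factors through the orbifold groups. The holonomy of a finite-volume hyperbolic orbifold whose cusps are all turnovers is locally rigid \cite[Appendix B]{BP}. So we may assume that $(\rho,\sigma)=(\rho_0,\sigma_0)$. The two representations intertwined by $t_b$ each have a unique invariant line, and their characters on these lines are $\theta$ and $\theta^{-1}\ne\theta$. So $t_b$ is not invertible. Its kernel and image are invariant lines, so it is a multiple of $E$.

Thus, near $z_0$, the locus $L=\zeta$ and each locus $\det t_b=0$ are all equal to $\mathcal Gz_0$. The proofs of Corollary \ref{cor:rigid} and Proposition \ref{prop:ideal} now apply, with $\zeta$ in place of $1$.
\end{proof}

\section{Consequences, examples, and questions}\label{sec:consequences}

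\subsection{Handlebody complements}

\begin{lemma}\label{lem:handlebody}
In the setting of Section \ref{sec:JSJ}, suppose that every component of $H$ is a genus two handlebody. Then $K^*$ is taut.
\end{lemma}

\begin{proof}
Each piece $N_0$ contains exactly one arc $\alpha$. The boundary of a handlebody carries its fundamental group, so the connected set $\partial N_0\cup\alpha$ carries $\pi_1(N_0)$. If (T1) failed, then $\partial N_0$ would be one torus carrying $\pi_1(N_0)$, which is not abelian. If (T2) failed, then $\pi_1(N_0)$ would be carried by one component of the complement of an incompressible, non-boundary-parallel torus. Both are impossible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:EM}]
By Gordon and Luecke \cite{GL}, the knot is one of those of Eudave-Mu\~noz \cite{EM}, and $\beta$ is half-integral. The manifold $M(\beta)$ is the union of two Seifert spaces, each over a disk with two cone points, whose fibers do not match. Their common torus meets $K^*$ twice, and the punctured torus cuts $M$ into two genus two handlebodies; see also \cite[Lemma 2.2]{VS}. Since $H_1(M(\beta))$ has odd order, there is no Klein bottle, and both base orbifolds are hyperbolic. Apply Lemma \ref{lem:handlebody} and Theorem \ref{thm:general}.
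\end{proof}

\subsection{An example without tautness}

\begin{prop}\label{prop:sharp}
There are a one-cusped hyperbolic 3-manifold $M$ and a slope $\beta$ with the following properties. The manifold $M(\beta)$ is the union of two hyperbolic pieces along a torus that meets $K^*$ twice. No ideal point of a curve in $\overline X(M)$ has the two holonomies as its limiting characters.
\end{prop}

\begin{proof}
For $i=1,2$, let $N_i$ be a one-cusped hyperbolic manifold. Choose a disk $\Delta_i\subset\partial N_i$ and push an arc of $\Delta_i$ into $N_i$. Let $H_i^0$ be the exterior of this arc.

Kawauchi's theory of almost identical imitations \cite{Ka1,Ka2} provides another arc in $N_i$ with the same endpoints, whose exterior $H_i$ is hyperbolic with geodesic boundary. It also provides a map $q_i:H_i\to H_i^0$ that is the identity on the boundary and extends to a self-map of $N_i$ homotopic to a homeomorphism. This map lifts to a homology equivalence on every covering, so it is onto on fundamental groups and has perfect kernel.

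Glue $N_1$ to $N_2$, reversing orientation and matching the disks $\Delta_i$ and the endpoints. The new arcs form a knot $K^*$. Its exterior $M=H_1\cup H_2$ is hyperbolic by Myers' gluing lemma \cite[Lemma 2.1]{My}.

Suppose that there is an ideal point as in the statement. On each $\pi_1(H_i)$, its representation is conjugate to one over $\C[[s]]$ that reduces to the holonomy of $N_i$. The kernel of $(q_i)_*$ dies in $\pi_1(N_i)$, so it maps into the kernel of reduction modulo $s$. That kernel is residually nilpotent, so the perfect group $\ker(q_i)_*$ maps trivially. The representation therefore factors through $\pi_1(H_i^0)$.

In $H_i^0$ the curve $\partial\Delta_i$ bounds a disk. So the group of $\partial N_i\setminus\Delta_i$ has abelian image on both sides. These two abelian representations over $\C[[s]]$ reduce to the two cusp representations, which satisfy (A2) by Lemma \ref{lem:admissible}. They are conjugate by a matrix $t\in GL_2(\C((s)))$. The derivation of \eqref{eq:kill} is valid over $\C[[s]]$ and gives $tX=0$ with $X\neq0$. This is a contradiction.
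\end{proof}

\subsection{Questions}

Proposition \ref{prop:sharp} concerns the limiting character, and does not rule out detection at some other ideal point. Also, Theorem \ref{thm:once} keeps the standing assumption of \cite{W1} that all JSJ tori of $M(0)$ come from Seifert surfaces, and we do not know when our norm curves are canonical components. We leave the following open.

\begin{question}
Does every non-fibered hyperbolic knot of genus one in $S^3$ have a system of genus one Seifert surfaces that is detected by a curve of irreducible characters?
\end{question}

\begin{question}
If $K^*$ meets the geometric decomposition minimally but is not taut, is $S$ still detected by some ideal point?
\end{question}

\begin{thebibliography}{99}
\bibitem{AFW} M. Aschenbrenner, S. Friedl and H. Wilton, \emph{3-Manifold Groups}, EMS Series of Lectures in Mathematics, 2015.
\bibitem{BP} M. Boileau and J. Porti, \emph{Geometrization of 3-orbifolds of cyclic type}, Ast\'erisque 272 (2001).
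\bibitem{BZ} S. Boyer and X. Zhang, On Culler--Shalen seminorms and Dehn filling, Ann. of Math. 148 (1998).
\bibitem{CRS} T. Chinburg, A. W. Reid and M. Stover, Azumaya algebras and canonical components, arXiv:1706.00952.
\bibitem{CS} M. Culler and P. B. Shalen, Varieties of group representations and splittings of 3-manifolds, Ann. of Math. 117 (1983).
\bibitem{EM} M. Eudave-Mu\~noz, Non-hyperbolic manifolds obtained by Dehn surgery on hyperbolic knots, in \emph{Geometric Topology (Athens, GA, 1993)}, AMS/IP Stud. Adv. Math. 2.1, 1997.
\bibitem{Ga} D. Gabai, Foliations and the topology of 3-manifolds III, J. Differential Geom. 26 (1987).
\bibitem{GL} C. McA. Gordon and J. Luecke, Non-integral toroidal Dehn surgeries, Comm. Anal. Geom. 12 (2004).
\bibitem{Ka1} A. Kawauchi, An imitation theory of manifolds, Osaka J. Math. 26 (1989), 447--464.
\bibitem{Ka2} A. Kawauchi, Almost identical imitations of (3,1)-dimensional manifold pairs, Osaka J. Math. 26 (1989), 743--758.
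\bibitem{Ke} S. P. Kerckhoff, The Nielsen realization problem, Ann. of Math. 117 (1983).
\bibitem{MFP} P. Menal-Ferrer and J. Porti, Local coordinates for $SL(n,\C)$-character varieties of finite-volume hyperbolic 3-manifolds, Ann. Math. Blaise Pascal 19 (2012).
\bibitem{My} R. Myers, Excellent 1-manifolds in compact 3-manifolds, Topology Appl. 49 (1993).
\bibitem{PP} L. Paoluzzi and J. Porti, Conway spheres as ideal points of the character variety, Math. Ann. 354 (2012).
\bibitem{Pe} R. C. Penner, The decorated Teichm\"uller space of punctured surfaces, Comm. Math. Phys. 113 (1987).
\bibitem{Po} J. Porti, Regenerating hyperbolic cone 3-manifolds from dimension 2, arXiv:1003.2494.
\bibitem{Th} W. P. Thurston, \emph{The Geometry and Topology of Three-Manifolds}, Princeton lecture notes, 1979.
\bibitem{VS} L. G. Valdez-S\'anchez, Incompressible planar surfaces in hyperbolic link exteriors in the 3-sphere, arXiv:2606.04201.
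\bibitem{W1} Y. Wang, Punctured JSJ tori and tautological extensions of Azumaya algebras, arXiv:2309.07848.
\bibitem{W2} Y. Wang, Limiting characters at ideal points detecting twice-punctured tori, arXiv:2404.06388.
\bibitem{W3} Y. Wang, Detected Seifert surfaces and intervals of left-orderable surgeries, arXiv:2509.08127.
\end{thebibliography}

\end{document}
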